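# Howe duality for Lie supergroups without complete reducibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Howe duality for the supergroups GL(m|n), OSp(m|2n) and P(n) acting on their Fock spaces, in all ranks. These actions are in general not completely reducible. Nevertheless the irreducible submodules of the joint action occur with multiplicity one and define a bijection, which we determine. The irreducible quotients also occur with multiplicity one and define a bijection. We then show that Howe duality is false for general non-compact real dual pairs of supergroups.

## 1. Introduction

We work over ℂ, except in §7. Homomorphisms may be odd, and modules are considered up to parity change. Let U = ℂ^{p|q} and U′ = ℂ^{p′|q′}, and consider three cases, with V ≠ 0.

| Case | G | V | E | 𝔤′ |
|---|---|---|---|---|
| GL | GL(m∣n) | ℂ^{m∣n} | V⊗U ⊕ V\*⊗U′ | 𝔤𝔩(p+p′∣q+q′) |
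| OSp | OSp(m∣2n) | ℂ^{m∣2n} | V⊗U | 𝔰𝔭𝔬(2p∣2q) |
| P | P(n) | ℂ^{n∣n} | V⊗U | 𝔭(p+q) |

The *Fock space* is the supersymmetric algebra 𝓕 = S(E). The algebraic supergroup G acts on it naturally. Its dual partner 𝔤′ acts by the symmetrized G-invariant quadratic elements of the Weyl–Clifford algebra of E⊕E\*.

For example, take case OSp with U = ℂ^l. As a module for 𝔤′ = 𝔰𝔭(2l),

$$\mathcal F=\mathbb S^{\otimes m}\otimes(\textstyle\bigwedge\mathbb C^{2l})^{\otimes n},$$

where 𝕊 is the module of symplectic spinors. The case m = n = 1 is the space of symplectic spinor valued forms studied by Krýsl [Kr].

### Previous results

A decomposition 𝓕 = ⊕ π⊗θ(π), with θ injective, is known in these situations:

* G is an ordinary group (Howe [Ho1]; explicit forms are in [ChW, ChZ]).
* Case GL with U′ = 0, and its analogue for the queer pair (Sergeev, Cheng–Wang; see [ChW]).
* Case OSp with U = ℂ and m−2n ∉ {0, −2, −4, …} (Coulembier [Co1]).
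* G = OSp(1|2n) with arbitrary U (Merino–Salmasian [MS]; see also [Kr, LM]).

In all of these G acts completely reducibly. In general it does not, and no such decomposition exists. The exceptional values of m−2n for U = ℂ were studied in [LS, Sh].

Merino and Salmasian [MS] classified the real and complex dual pairs of supergroups and proved the double commutant theorem for them. They left Howe duality itself open. Lávička and Merino [LM] note that it has not been obtained in either the complex or the real case.

### New results

Without complete reducibility, Howe duality is a statement about irreducible quotients or submodules, as in Howe's theorem for real groups [Ho2].

**Theorem A.** *In each of the three cases, and for all V, U, U′, the following hold. For every simple G-module π and every simple 𝔤′-module σ,*

$$\dim\operatorname{Hom}_{G\times\mathfrak g'}(\pi\otimes\sigma,\mathcal F)\le 1 .$$

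*The pairs (π, σ) for which this space is nonzero form the graph of a bijection between the π that occur and the σ that occur. Both statements also hold for* Hom_{G×𝔤′}(𝓕, π⊗σ).

Theorem B in §2 gives the bijection for submodules explicitly. It also gives all composition factors of the full multiplicity spaces Hom_G(π, 𝓕).

By [MS] there are four families of irreducible complex dual pairs: the three above and the queer pairs. So Theorem A and Sergeev's duality together give Howe duality in the standard Fock models of all four families. Theorem A also covers the real pairs whose Harish-Chandra module is 𝓕, such as (U(m|n), U(p,p′|q,q′)) and (OSp(m|2n,ℝ), Sp(2l,ℝ)) with O(m) compact. We do not treat mixed polarizations of the queer pair, or polarizations preserved by neither member.

For general real pairs the answer is negative.

**Theorem C.** *Howe's theorem [Ho2] does not extend to real dual pairs of supergroups. Among the quotients of the spinor-oscillator representation:*

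1. *for (GL(a|a,ℂ), GL(b|b,ℂ)) with a, b ≥ 1, the trivial representation has multiplicity at least two;*
2. *for (GL(1,ℂ), GL(b|b,ℂ)) with b ≥ 1, the trivial character of GL(1,ℂ) has two different partners;*
3. *for (OSp(2,2|4,ℝ), SL(2,ℝ)), the trivial representation of the supergroup is paired with both a holomorphic and an antiholomorphic discrete series.*

### Method

The indecomposable G-summands R(λ) of 𝓕 are labelled by the Young diagrams λ that fit in a hook. They have simple socles [BS, HNS]; see also [Ne] for case P. Many of them share a socle, which is the obstacle to Howe duality. We show that if R(λ) and R(μ) have the same socle, then both embed in R(λ∪μ). Hooks are closed under unions, and Theorem A follows.

The use of cap diagrams and translation functors, including the idea of adding caps to reach a projective module, comes from [BS, CE, CH, HNS].

## 2. Tensor modules and the explicit correspondence

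### 2.1 Shapes

A *shape* is a pair of partitions λ = (λ•, λ°) in case GL, and a partition otherwise. Inclusions and unions are those of Young diagrams, taken componentwise, and |λ| is the total number of boxes.

Write S_λ for the Schur functor. In case GL put S_λV = S_{λ•}V ⊗ S_{λ°}V\* and S_λU = S_{λ•}U ⊗ S_{λ°}U′. The Cauchy formula [ChW] reads

$$\mathcal F=\bigoplus_{\lambda\in H}S_\lambda V\otimes S_\lambda U.\tag{1}$$

Here H is the set of shapes with S_λU ≠ 0. It is defined by λ_{p+1} ≤ q, or in case GL by λ•_{p+1} ≤ q and λ°_{p′+1} ≤ q′. Thus **H is closed under unions and under passing to smaller shapes**.

We have 𝔤′ = 𝔫⁻ ⊕ 𝔨 ⊕ 𝔫⁺, where the three summands change degree by −2, 0, 2. The algebra 𝔨 is 𝔤𝔩(U), or 𝔤𝔩(U)⊕𝔤𝔩(U′). It acts naturally up to a fixed character, which we suppress. For λ ∈ H, let L(λ) be the simple 𝔤′-module generated by a copy of S_λU killed by 𝔫⁻. These modules are pairwise non-isomorphic and have only scalar endomorphisms. Simple G-modules also have only scalar endomorphisms.

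### 2.2 Cap diagrams

We define an integer d, and attach to each shape a marked row of vertices. Below, i runs over the positive integers.

* **GL.** Put δ = m−n and d = min(m,n). The vertices are the integers. Put a mark ∧ at each λ•_i−i+1 and a mark ∨ at each i−δ−λ°_i.
* **OSp.** Put δ = m−2n and d = min(⌊m/2⌋, n). The vertices are the nonnegative elements of δ/2+ℤ. For each x = λ^t_i−i+1−δ/2, put at |x| a mark ∧, ∨ or ◇, according as x > 0, x < 0 or x = 0.
* **P.** Put d = n. The vertices are the integers. Put ∧ at each λ_i−i+1 and ∨ at all other vertices.

A vertex with no mark is labelled ∘, and one with two marks is labelled ×. The other vertices are *active*. To *reverse* a mark is to interchange ∧ and ∨, leaving ◇ unchanged.

Draw caps on the active vertices, reading ◇ as ∧. First, repeatedly join a ∨ to a ∧ on its right when no unjoined active vertex lies between them. In case OSp the unjoined vertices now read ∧⋯∧∨∨⋯, and in a second stage we join these ∧'s in consecutive pairs from the left. The remaining active vertices are *rays*. No ray lies under a cap, and second-stage caps lie to the left of all rays.

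In case OSp we will use the following observation.

**(O)** *The positions of the caps do not depend on the mark at the first active vertex.*

Indeed, perform the first stage without that vertex. Whatever its mark, it is then joined to the first unjoined ∧ if there is one, and is a ray otherwise. In particular our caps agree with those of [CH].

The *level* of λ is

$$k(\lambda)=\#\{\text{caps}\}+\min(\#\circ,\#\times).$$

In case P the number of caps is the minimum, over all cuts of the line, of the number of ∨'s to the left plus the number of ∧'s to the right. Hence k(λ) = min_{i≥0}(i+λ_{i+1}). This is the largest k with (k, k−1, …, 1) ⊂ λ, which is the invariant used in [CE].

### 2.3 The successor of a shape

In case GL, let a be the last ray marked ∧ and b the first ray marked ∨. In case OSp, let a < b be the first two rays. In both cases call a and b the *distinguished rays*, and define λ⁺ by reversing their marks. The caps of λ⁺ are those of λ together with (a,b). So k(λ⁺) = k(λ)+1.

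In case P, number the rays ⋯ < r₀ < r₁ < ⋯ so that r_j is marked ∧ exactly when j ≤ 0. The vertex r₁−1 is marked ∧. Define λ⁺ by interchanging the marks at r₁−1 and r₂. Define also λ^↑ by interchanging the marks at r₀ and r₂; this adds the cap (r₁,r₂). There are two possibilities.

* **(i)** r₁−1 = r₀. Then λ⁺ = λ^↑.
* **(ii)** λ has a cap (u, r₁−1). Then λ⁺ has the cap (r₁,r₂) instead, its rays numbered 1 and 2 are u and r₁−1, and (λ⁺)^↑ = λ^↑.

In all cases λ ⊊ λ⁺. In case P we also have λ⁺ ⊂ λ^↑, so only finitely many consecutive steps are of type (ii).

Write λ^{+j} and λ^{↑j} for the iterates. For k(λ) ≤ d, the *chain* of λ is the sequence λ, λ⁺, λ^{+2}, …, stopped at its first member of level d. Call that last member λ̂.

### 2.4 Results we quote

In case P we choose the parity of V so that the invariant of V⊗V lies in S²V. The other choice amounts to changing the parity of U.

A *tensor module* is a direct summand of a finite sum of tensor products of V and V\*. Let 𝒟 be the Deligne category of the case, that is, the additive Karoubi envelope of the walled, ordinary or periplectic Brauer category. In the first two cases its parameter is δ.

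**(F1)** There is a full tensor functor from 𝒟 onto the tensor modules [CW, LZ, DLZ]. This is the first fundamental theorem of invariant theory. It implies that 𝔤′ generates the algebra of G-invariant polynomial differential operators on 𝓕 [MS].

**(F2)** The category 𝒟 is Krull–Schmidt, and its indecomposable objects 𝐑(λ) are indexed by shapes. Let R(λ) be the image of 𝐑(λ). Then S_λV is the direct sum of R(λ) and modules R(μ) with |μ| < |λ|. We have R(λ) ≠ 0 if and only if k(λ) ≤ d. The nonzero R(λ) are pairwise non-isomorphic, and their endomorphism algebras are even and local. Those of level d are exactly the indecomposable projective G-modules, which are also the indecomposable injective ones. See [BS, CW, He] for GL, [CH] for OSp and [CE] for P.

**(F3)** In cases GL and OSp, the split Grothendieck ring of 𝒟 has a basis [μ], indexed by shapes, that is orthonormal for dim Hom. The class of 𝐑(λ) is the sum of the [μ] obtained from λ by reversing the marks at both ends of each cap in some set of caps. Multiplication by V sends [μ] to the sum of all [ν] obtained by adding or removing one box. In case GL, V adds to μ• or removes from μ°, and V\* does the opposite. See [CW, §§6–7] and [CH, §§4–5].

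**(F4)** In case P, the functor −⊗V on tensor modules is a direct sum of functors Θ_c, c ∈ ℤ. Each sends an indecomposable module to an indecomposable module or to zero. On isomorphism classes they satisfy the Temperley–Lieb relations

$$\Theta_c^2=0,\qquad\Theta_c\Theta_{c\pm1}\Theta_c=\Theta_c,\qquad\Theta_c\Theta_{c'}=\Theta_{c'}\Theta_c\quad(|c-c'|>1).$$

If μ is obtained from λ by adding a box of content c, then Θ_cR(λ) ≅ R(μ). The right adjoint of Θ_c is Θ_{c+1}, up to parity. See [CE, B+]. The sign in c+1 depends on conventions; ours is fixed by the invariant in S²V = Θ₁Θ₀ℂ.

### 2.5 Statements

**Theorem 1.** *Let λ and μ have level at most d.*

1. *If k(λ) < d, then R(λ) embeds in R(λ⁺).*
2. *R(λ) has a simple socle π_λ, and π_λ ≅ π_μ if and only if λ̂ = μ̂.*
3. *If π_λ ≅ π_μ, then λ∪μ lies on the chains of both λ and μ. In particular, R(λ) and R(μ) both embed in R(λ∪μ).*

Put Λ = {λ ∈ H : k(λ) ≤ d}. Call λ ∈ Λ *terminal* if k(λ) = d or λ⁺ ∉ H.

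**Theorem B.** *The socle of 𝓕 as a G×𝔤′-module is*

$$\bigoplus_{\lambda\ \mathrm{terminal}}\pi_\lambda\otimes L(\lambda),$$

*and the π_λ in this sum are pairwise non-isomorphic. For a simple G-module π, the 𝔤′-module* Hom_G(π,𝓕) *is zero or has finite length and a simple socle. Its composition factors are the L(λ) with λ ∈ Λ and π_λ ≅ π, each occurring once.*

In cases GL and OSp, the highest weight of π_λ is computed in [BS, HNS].

**Examples.** For OSp(1|2) and U = ℂ^l we have d = 0. The terminal shapes are (1^j) for 0 ≤ j ≤ l, (2,1^{j−1}) for 1 ≤ j ≤ l, and (3). These give the 2l+2 summands of [Kr].

For OSp(m|2n) with m ≥ 2, m−2n = −2s ≤ 0 and U = ℂ, we have (j)⁺ = (2s+2−j) for 0 ≤ j ≤ s. So the partner of the trivial representation is generated by the (s+1)-st power of the invariant quadratic form, and not by the vacuum.

We prove Theorem 1(1) in §§4–5. It embeds R(λ) in the indecomposable injective module R(λ̂), so part (2) follows from (F2). Part (3) then follows from the next lemma.

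## 3. The union lemma

**Lemma 2.** *If the chains of λ and μ meet, their first common member is λ∪μ.*

*Proof.* Attach to each shape γ an interval K(γ) of vertices:

* in case GL, K(γ) = [a,b];
* in case OSp, K(γ) = [a,b] if a is marked ∧, and K(γ) = [0,b] if a is marked ∨ or ◇;
* in case P, K(γ) = [r₁−1, r₃−1].

By §2.2, each row of γ (each column, in case OSp) corresponds to a vertex. The step γ → γ⁺ changes only rows or columns whose vertices lie in K(γ), and their vertices stay in K(γ). In case OSp this holds because the numbers x move within [a,b] and [−b,−a] when a is marked ∧, and within [−b,b] otherwise.

We claim:

(a) K(γ) ⊂ K(γ⁺).

(b) If α ≠ β and α⁺ = β⁺ = ν, then K(α) and K(β) are disjoint.

In case GL, (a) is clear. For (b), the shapes α and β are determined by the caps added to them. These are distinct outermost caps of ν, so they span disjoint intervals.

In case OSp, all rays of γ⁺ are marked ∨ and lie to the right of b, which gives (a). For (b), the added caps c_α and c_β are again distinct outermost caps of ν. Say c_α is the left one. Then c_β is a cap of α lying to the right of a ray, so it is marked ∨∧ in α and in ν. Its ends are therefore marked ∧∨ in β. So K(β) is the interval spanned by c_β, which is disjoint from K(α).

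In case P, let s_j be the rays of ν = γ⁺. For a step of type (i) we have K(γ) = [s₁, s₂−1], and γ is determined by the cap of ν starting at s₁+1. For a step of type (ii) we have K(γ) = [s₂, s₃−1], and γ is determined by the cap starting at s₂+1. So ν has at most one predecessor of each type. Since K(ν) = [s₁−1, s₃−1], both claims follow.

Now let ν be the first common member of the two chains. It contains λ and μ, and we are done if it equals one of them. Otherwise the chains reach ν from distinct shapes α and β. By (a), ν differs from λ only in rows (columns) whose vertices lie in K(α), and from μ only in those whose vertices lie in K(β). By (b), each row (column) of ν agrees with that of λ or with that of μ. Hence ν = λ∪μ. ∎

## 4. The embeddings for GL and OSp

Call λ *good* if R(λ) embeds in R(λ^{+j}) whenever 0 ≤ j ≤ d−k(λ). We show that every shape is good.

### Step 1. The empty shape is good

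The invariants used in this step also appear in [Co2].

Let 1 ≤ j ≤ d. Choose a direct summand V_j of V, orthogonal in case OSp, with the same δ and with j in place of d. Let G_j be its supergroup. By (F2), the injective hull of the trivial G_j-module is the image of some 𝐑(ν) with k(ν) = j. By (F1), there is a morphism φ: 𝐑(∅) → 𝐑(ν) whose image for G_j is nonzero. By (F3), ∅ is obtained from ν by reversing caps. In particular ν has j caps.

This forces ν = ∅^{+j}. In case GL the active marks of ∅ read ⋯∧∧∨∨⋯, and each cap of ν must join one of these ∧'s to one of these ∨'s. So the caps are nested around the point where the marks change. In case OSp no active vertex of ∅ is marked ∧. So ν has no first-stage cap and no ray marked ∧, and its caps join the first 2j active vertices in pairs.

Viewed as a map into a tensor power, φ is a linear combination of permuted products of canonical two-tensors. The projection onto V_j sends the canonical tensor of V to that of V_j. Hence the image of φ for G is also nonzero, and ℂ embeds in R(∅^{+j}).

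### Step 2. Translation functors

Two shapes lie in the same *block* if they have the same positions of ∘ and of ×. In case OSp without ◇, we also require the same parity of the number of active vertices marked ∧. Reversing caps preserves the block, and so does λ ↦ λ⁺.

By (F1) and (F3), there are no nonzero maps between modules R(λ) in different blocks. Hence tensoring with V or V\* and projecting to a block is a functor on tensor modules that preserves injections. Call it a *translation*.

Translations are computed from (F3). Adding or removing a box moves one mark to an adjacent vertex. In case OSp a lone mark at ½ may also be reversed, a mark arriving at 0 becomes ◇, and a ◇ leaving 0 becomes either ∧ or ∨.

Consider the following moves. Each defines a map f from one block to another.

* **(S)** Interchange two different labels at adjacent vertices, at least one of them inactive. In case OSp neither vertex may be 0.
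* **(R)** In case OSp with δ odd, reverse the mark at an active vertex ½. With δ even, replace ∘∧ or ∘∨ at the vertices 0, 1 by ◇∘, or conversely. For the converse we fix either of the two target blocks, and this determines the new mark.
* **(C)** Replace ∘× at adjacent vertices by ∨∧. In case OSp at the vertices 0, 1, replace it by ◇∧.

For each move there is a functor θ that preserves injections and satisfies, for all ν in the source block,

$$\theta R(\nu)\cong R(f\nu)^{\oplus e},\qquad k(f\nu)=k(\nu),\qquad f(\nu^+)=(f\nu)^+ .\tag{2}$$

Here e = 2 when (S) interchanges ∘ and ×, and e = 1 otherwise.

To check this, first take (S) with one active vertex, or (R). The translation to the target block sends each [ν] to [fν]. To interchange ∘ and ×, use two translations:

$$[\circ\times]\mapsto[\vee\wedge]+[\wedge\vee]\mapsto 2[\times\circ],$$

or the mirror image. In these cases f preserves the pattern of caps and rays on the active vertices, by (O) for the move (R). It commutes with reversing caps and with reversing the distinguished rays. This gives (2).

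For (C), the translation sends [ν] to the sum of the two orientations of the new cap. All other caps and all rays are unchanged. One cap is gained, and one ∘ and one × are lost. This again gives (2).

By (2), **a move with e = 1 sends good shapes to good shapes**.

### Step 3. Shapes without caps are good

If μ has no caps, then dim Hom(R(μ), R(ν)) ≤ 1 for every ν, by (F1) and (F3). Therefore

$$R(\mu)\hookrightarrow R(\nu)^{\oplus2}\quad\Longrightarrow\quad R(\mu)\hookrightarrow R(\nu).\tag{3}$$

So all the moves (S) and (R) preserve goodness of shapes without caps. These moves are reversible. We use them freely and argue by induction on k(μ).

In case GL, gather all inactive labels between the distinguished rays, in any order we choose.

In case OSp, all active marks after the first are ∨. We can make the first one ∨ as well, unless it is ◇ and there is no ∘. Indeed, a first mark ∧ can be moved to ½ or 1 and changed using (R). If the first mark is ◇, move a ∘ to the vertex 1 and apply (R). Then move all inactive labels as far left as possible.

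If k(μ) = 0, at most one kind of inactive label occurs. The resulting diagram is that of ∅, so μ is good.

If k(μ) > 0, we may arrange that ∘× occurs at adjacent vertices among the gathered labels. In case OSp we take these to be the first two vertices. Replace this pair by ∧∨, or by ◇∨ at the vertices 0, 1 in case OSp. We obtain a shape λ without caps, with k(λ) = k(μ)−1, whose distinguished rays are these two vertices. By induction λ is good.

Let θ be the translation from the block of λ to that of μ. The shape λ^{+(j+1)} has a cap on the two chosen vertices and agrees with μ^{+j} elsewhere. Both orientations of that cap are sent to ∘×. Hence

$$\theta R(\lambda)\cong R(\mu),\qquad\theta R(\lambda^{+(j+1)})\cong R(\mu^{+j})^{\oplus2}.$$

For j ≤ d−k(μ), apply θ to the embedding R(λ) ↪ R(λ^{+(j+1)}) and use (3). This shows that μ is good.

### Step 4. All shapes are good

We use induction on the number of caps. If λ has a first-stage cap, choose one with no active vertex under it. Make its ends adjacent by moves (S) with e = 1. The result is obtained by (C) from a shape with one cap fewer, so λ is good.

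If λ has only second-stage caps, one of them joins the first two active vertices. Use (R), and (S) with e = 1, to turn it into ∨∧ at ½, 3/2 or into ◇∧ at 0, 1. The result is again obtained by (C), so λ is good.

This proves Theorem 1(1) in cases GL and OSp. ∎

## 5. The embeddings for P

We use Temperley–Lieb diagrams with top and bottom vertices ℤ. The product DD′ places D above D′, and is zero if a loop appears. The generator T_c has one top arc and one bottom arc, each joining c and c+1.

For D = T_{c_s}⋯T_{c_1} put Θ_D = Θ_{c_s}⋯Θ_{c_1}. By (F4), this functor preserves injections, and its effect on isomorphism classes depends only on D. Its right adjoint is Θ_{D\*}, where D\* is D turned upside down and shifted one step to the right.

Let D_λ be the diagram whose top arcs are the caps of λ and whose bottom arcs are (1−i, i) for 1 ≤ i ≤ k(λ). The top arcs of D_{λ^{↑j}} are the caps of λ together with

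$$(r_1,r_2),\ (r_0,r_3),\ \dots,\ (r_{2-j},r_{1+j}).\tag{4}$$

Suppose μ is obtained from λ by adding a box of content c. This changes ∧∨ at c, c+1 into ∨∧. There are two cases.

If at least one of c, c+1 is the end of a cap, then T_c either reconnects two caps or moves one ray across a cap. The numbering of the rays is preserved, so

$$T_cD_{\lambda^{\uparrow j}}=D_{\mu^{\uparrow j}}\quad(j\ge0),\qquad k(\mu)=k(\lambda).\tag{5}$$

Otherwise (c, c+1) = (r₀, r₁). The rays of μ numbered …, 0, 1, 2, … are then …, r₋₁, r₂, r₃, …. Joining r₀ to r₁ in (4) gives

$$T_cD_\lambda=D_\mu,\qquad T_cD_{\lambda^{\uparrow(j+1)}}=D_{\mu^{\uparrow j}}\quad(j\ge0),\qquad k(\mu)=k(\lambda)+1.\tag{6}$$

In particular, (F4) gives R(λ) ≅ Θ_{D_λ}ℂ for every λ.

**Lemma 3.** *Let μ = λ, or let μ = λ⁺ for a step of type (ii). Then*

$$\operatorname{Hom}_G(R(\lambda),R(\mu))\cong\operatorname{Hom}_G\big(\mathbb C,R(\varnothing^{\uparrow k(\lambda)})\big).$$

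*Proof.* Put k = k(λ) = k(μ). By adjunction it suffices to show that D_λ\* D_μ = D_{∅^{↑k}}. The top arcs of D_λ\* and the bottom arcs of D_μ are the required ones. So we must check that the middle line creates no loop and joins each ray from below to a ray from above.

Let M be a noncrossing perfect matching of an interval [x,y]. Draw M below the line and its shift M+1 above. Together they form a single path from x to y+1. This follows by induction, since the property is preserved by juxtaposing two matchings and by enclosing a matching in one arc.

If μ = λ, apply this between consecutive rays. It shows that the shifted ray r_j above is joined to the ray r_{j+1} below.

For a step of type (ii), apply it between consecutive points of the list

$$\dots,\ r_0,\ u,\ r_1-1,\ r_1,\ r_2,\ r_3,\ \dots$$

The caps of λ and μ agree on these intervals. Thus the shifted copy of each point above is joined to the next point below. The ray r₁−1 of μ passes through the shifted arc (u, r₁−1), then through the arc (r₁,r₂) of μ, and leaves along the shifted ray r₁. Every other ray of μ passes directly to a shifted ray. No loop remains. ∎

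For j ≤ d, apply Lemma 3 with μ = λ of level j. Since R(λ) ≠ 0, we get ℂ ↪ R(∅^{↑j}). Now add boxes one at a time, apply Θ_c, and use (5) and (6). By induction on |λ|,

$$R(\lambda)\hookrightarrow R(\lambda^{\uparrow j})\qquad\text{whenever }k(\lambda)+j\le d.\tag{7}$$

Taking k(λ)+j = d shows that every nonzero R(λ) has a simple socle. By (F4), the module Θ_{D_λ\*}R(ν) is indecomposable or zero. Hence

$$\dim\operatorname{Hom}_G(R(\lambda),R(\nu))=\dim\operatorname{Hom}_G(\mathbb C,\Theta_{D_\lambda^*}R(\nu))\le1.\tag{8}$$

Let k(λ) < d. For a step of type (i), Theorem 1(1) is (7).

For a step of type (ii), Lemma 3 gives Hom(R(λ), R(λ⁺)) ≅ End R(λ) ≠ 0. Let g be a nonzero element. Since (λ⁺)^↑ = λ^↑, (7) gives an embedding ι: R(λ⁺) → R(λ^↑). By (8), the nonzero map ιg is a multiple of the embedding R(λ) → R(λ^↑). So g is injective.

This completes the proof of Theorem 1. ∎

## 6. Proof of Theorems A and B

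For a finite-dimensional G-module X, consider the 𝔤′-module M_X = Hom_G(X, 𝓕). Let 𝓕_{≤N} be the part of 𝓕 of degree at most N.

**Lemma 4.** *Every G-map 𝓕_{≤N} → 𝓕 is the restriction of an element of U(𝔤′). Consequently, if f ∈ M_X and h is a G-endomorphism of 𝓕, then hf ∈ U(𝔤′)f.*

*Proof.* This is the classical argument of [Ho1]. Restriction is a G-equivariant bijection from the polynomial differential operators of order at most N onto Hom_ℂ(𝓕_{≤N}, 𝓕). So a G-map comes from an invariant operator, and (F1) applies. ∎

**Lemma 5.** *The indecomposable G-summands of 𝓕 are the R(λ) with λ ∈ Λ. For such λ, the module M_{R(λ)} has a unique maximal submodule, spanned by the homogeneous maps that are not split injections. The quotient is L(λ).*

*Proof.* Let λ ∈ Λ. By (1) and (F2), R(λ) is a summand of 𝓕. Its endomorphism algebra is local, so the non-split homogeneous maps span a proper submodule of M_{R(λ)}. By Lemma 4, any split injection generates M_{R(λ)}. So this submodule is the unique maximal one. Let L be the quotient.

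Write (S_μV : R(λ)) for the multiplicity of R(λ) as a summand of S_μV. By (1), as a 𝔨-module,

$$L\cong\bigoplus_{\mu\in H}(S_\mu U)^{\oplus(S_\mu V:R(\lambda))}.$$

By (F2) its lowest-degree part is S_λU. Hence L ≅ L(λ).

In particular L = U(𝔫⁺)S_λU. Up to parity, 𝔫⁺ is a 𝔨-submodule of U⊗U or U⊗U′. Pieri's rule therefore shows that, for λ ∈ Λ and μ ∈ H,

$$(S_\mu V:R(\lambda))\neq0\ \Longrightarrow\ \lambda\subset\mu.$$

These multiplicities do not depend on U or U′. Enlarging those spaces, we obtain the implication for all μ and all λ of level at most d. Since H is closed under passing to smaller shapes, every summand of (1) has its label in Λ. ∎

**Proof of Theorem B.** Let π be a simple G-module and put

$$\Lambda(\pi)=\{\lambda\in\Lambda:\pi_\lambda\cong\pi\}.$$

By Lemma 5, M_π ≠ 0 exactly when Λ(π) is nonempty. Assume this is so.

All members λ of Λ(π) have the same λ̂ and are contained in it. So Λ(π) is finite. By Theorem 1(3), and because H is closed under unions, Λ(π) is closed under unions. It therefore has a largest element τ, and τ lies on the chain of every member.

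The shape τ is terminal by maximality. Any other λ ∈ Λ(π) has k(λ) < d and λ⁺ ⊂ τ, so it is not terminal. Thus Λ(π) contains exactly one terminal shape.

List Λ(π) as λ₁ = τ, λ₂, …, λ_t in order of weakly decreasing dim R(λ_s). This is possible because every R(λ_s) embeds in R(τ). Fix embeddings i_s: π → R(λ_s); each is unique up to a scalar. Put

$$N_s=\sum_{r\le s}M_{R(\lambda_r)}\circ i_r\ \subset M_\pi,\qquad N_0=0.$$

These are 𝔤′-submodules, and N_t = M_π by Lemma 5. Note that a homogeneous map out of R(λ_s) either kills the socle or is injective.

Let g: R(λ_s) → 𝓕 be homogeneous. If g is not split, each of its components in an indecomposable summand either kills the socle or is an injection into some R(λ_r) of larger dimension. Hence g i_s ∈ N_{s−1}.

If g is split, then g i_s ∉ N_{s−1}. Otherwise, composing with a retraction would give an injection R(λ_r) → R(λ_s) for some r < s. This is impossible, since these modules are non-isomorphic and dim R(λ_r) ≥ dim R(λ_s).

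Lemma 5 now gives N_s/N_{s−1} ≅ L(λ_s). This determines the composition factors of M_π.

Next let f ∈ M_π be homogeneous and nonzero. Some projection of 𝓕 onto a summand R(λ_s) is nonzero on f(π). Compose it with an embedding R(λ_s) ↪ R(τ) and a split embedding R(τ) ↪ 𝓕. We get a G-endomorphism h of 𝓕 with 0 ≠ hf ∈ N₁. By Lemma 4, the submodule generated by f contains the simple module N₁. Hence

$$\operatorname{soc}M_\pi=N_1\cong L(\tau).\tag{9}$$

Finally, the G-socle of 𝓕 is ⊕_π π⊗M_π. It is stable under 𝔤′ and meets every nonzero G×𝔤′-submodule. So the joint socle is ⊕_π π⊗soc M_π, which is the stated sum. ∎

**Proof of Theorem A.** The statement for submodules follows from Theorem B, since the L(λ) are pairwise non-isomorphic.

For quotients, consider the graded dual 𝓕^∨ ≅ S(E\*). The space E\* again has the form given in the table, because V\* ≅ V up to parity in cases OSp and P. Transposition interchanges multiplication and differentiation. So it identifies 𝔤′ with the dual partner of G on S(E\*).

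The degree operator lies in 𝔨, up to a constant. Hence any simple quotient π⊗σ of 𝓕 is graded with finite-dimensional pieces, and

$$\operatorname{Hom}_{G\times\mathfrak g'}(\mathcal F,\pi\otimes\sigma)\cong\operatorname{Hom}_{G\times\mathfrak g'}(\pi^*\otimes\sigma^\vee,\mathcal F^\vee).$$

The statement for submodules of 𝓕^∨ completes the proof. ∎

## 7. Proof of Theorem C

The three pairs appear in the classification of [MS]; the complex groups are regarded as real supergroups. We use the Schrödinger model attached to a real superspace X,

$$\omega=\mathcal S(X_{\bar0})\otimes\textstyle\bigwedge (X_{\bar1}^*)_{\mathbb C}.$$

Its Harish-Chandra module consists of the polynomials times a Gaussian.

Let ev be evaluation at the origin and ∫ the Berezin integral. Both are continuous on ω. If X has a nonzero odd part, they are linearly independent on the Harish-Chandra module. To see this, test them on the Gaussian, and on the Gaussian times the product of all odd coordinates.

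**Parts 1 and 2.** For the pair (GL(V), GL(W)) take X = V⊗_ℂW. An element Y of either Lie superalgebra acts as ξ_Y + χ(Y), where ξ_Y is a linear vector field and χ(Y) = ½ div ξ_Y. Therefore

$$\mathrm{ev}(\omega(Y)f)=\chi(Y)\,\mathrm{ev}(f),\qquad\int\omega(Y)f=-\chi(Y)\int f .$$

Up to sign, χ(Y) = sdim W · Re str Y for Y ∈ 𝔤𝔩(V), and symmetrically for 𝔤𝔩(W). The underlying groups are connected.

In part 1 both superdimensions vanish, so χ = 0. Thus ev and ∫ are two independent invariant functionals.

In part 2, χ vanishes on 𝔤𝔩(1,ℂ) but not on 𝔤𝔩(b|b,ℂ). So the trivial character is paired with the two distinct characters χ and −χ.

**Part 3.** Take X = ℝ^{2,2|4}, with invariant quadratic form Q. The supergroup acts by linear substitutions, so ev is invariant under it.

The algebra 𝔰𝔩(2,ℝ) acts through iQ, the operator iΔ and the Euler operator, where Δ is the Laplacian. There is no additive constant in the Euler operator, because sdim X = 0. The functional ev kills the images of Q and of the Euler operator. So it is invariant under the identity component of a Borel subgroup B.

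As an 𝔰𝔩(2,ℝ)-module,

$$\omega=\omega_+^{\otimes2}\otimes\omega_-^{\otimes2}\otimes(\textstyle\bigwedge\mathbb C^2)^{\otimes2},$$

where ω_± are the two oscillator representations in one variable. The functional ev is the product of the evaluations on the factors.

On ω_±, evaluation is nonzero exactly on the even Hermite functions. Their SO(2)-weights are ±(2j+½), j ≥ 0. On ⋀ℂ² it kills the odd part. The even part is the standard representation, and the kernel of evaluation there is a B-stable line. So evaluation is nonzero on both weight vectors, of weights ±1. It follows that ev is nonzero on the SO(2)-weight space of weight w exactly when w ∈ 2ℤ.

Consider the map

$$f\longmapsto\big(g\mapsto\mathrm{ev}(\omega(g)f)\big).$$

It is invariant under OSp(2,2|4,ℝ) and equivariant under SL(2,ℝ). By the weight computation, it sends the Harish-Chandra module onto all SO(2)-finite functions on B\SL(2,ℝ) = ℝP¹. Modulo constants, these functions form the direct sum D₂⁺ ⊕ D₂⁻ of the discrete series with extreme weights 2 and −2. So both ℂ⊗D₂⁺ and ℂ⊗D₂⁻ are quotients. ∎
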